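\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pf}{\noindent\emph{Proof: }}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\co}{\colon}
\newcommand{\ex}{\mathbf}
\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\tc}[1]{\check{\rvert}_{#1}}
\newcommand{\et}[2]{\mathbf T^{#1}_{#2}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\K}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}

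\title{Twisted and numerical gluing formulae for Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Parker's two tropical gluing formulae so that they distinguish all integral homology classes of a symplectic manifold with a normal-crossing degeneration. We then expand the first formula as an explicit finite sum of products of numerical relative invariants, with no assumption on the strata along which curves are glued. A special case is a symplectic-sum formula separating classes that differ by rim tori, which we use to disprove a conjecture of Tehrani and Zinger. Finally, we show that the restriction on insertions cannot be dropped: relative invariants in cohomology do not determine Gromov--Witten invariants with vanishing insertions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We shall prove three gluing formulae.
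\begin{equation}\label{gf1}
\eta_b\tc\gamma=\frac{k_\gamma}{N^{\ell}\abs{\Aut\gamma}}\,i^{[\gamma]}_!\Delta^*\prod_v\eta_b^{[\gamma_v]}
\end{equation}
\begin{equation}\label{gf2}
\mu_b\tc\gamma=\frac1{N^{\ell}\abs{\Aut\gamma}}\,I^{[\gamma]}_!\Delta^*\prod_v\mu_b^{[\gamma_v]}
\end{equation}
\begin{equation}\label{gf3}
\int\Delta^*\prod_v\zeta_v=\sum_{I,k,a}\pm\,(-1)^{\abs I}c_{I,k}\prod_v\int\zeta_v\wedge\theta_v^{I,k,a}
\end{equation}
The first two compute the contribution of a tropical curve $\gamma$ to the Gromov--Witten invariants of an exploded manifold $\ex B$, from relative invariants attached to the vertices $v$ of $\gamma$. Each curve is weighted by an $N$th root of unity, determined by a degree-$2$ class $b$ with coefficients in $\ZZ_N$. The integer $k_\gamma$ is the product of the multiplicities $m_e$ of the internal edges, and $\ell$ counts the internal edges with $m_e\ne0$. The case $N=1$ of (\ref{gf1}) and (\ref{gf2}) is the main result of Parker's paper \cite{P}.

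Formula (\ref{gf3}) turns the right side of (\ref{gf1}) into products of numbers. In it, $\zeta_v$ is $\eta_b^{[\gamma_v]}$ times the insertions at $v$, the $\theta_v^{I,k,a}$ are explicit ordinary cohomology classes, the $c_{I,k}$ are integers given by the closed formula (\ref{Q}), and $\pm$ is the sign from reordering odd classes. Together, the formulae give the following.

\begin{thm}\label{main}
Let $Z$ be a smooth fiber of a normal-crossing degeneration $\mathcal Z$. Fix a genus $g$, a single class $A\in H_2(Z;\ZZ)$, and descendant insertions of classes restricted from $\mathcal Z$. For sufficiently divisible $N$, the corresponding Gromov--Witten invariant of $Z$ is the part with genus $g$ and energy $\omega(A)$ of
\[
\frac1{\abs{H_2(Z;\ZZ)\otimes\ZZ_N}}\sum_\chi\chi(A)^{-1}\sum_\gamma\frac{k_\gamma}{N^\ell\abs{\Aut\gamma}}\sum_{I,k,a}\pm\,(-1)^{\abs I}c_{I,k}\prod_v\int\zeta_v\wedge\theta_v^{I,k,a}\ .
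\]
Here $\chi$ ranges over the characters of $H_2(Z;\ZZ)\otimes\ZZ_N$, and $b$ is chosen to induce $\chi$. This part is a finite sum, and each integral is a numerical twisted Gromov--Witten invariant belonging to one vertex.
\end{thm}

Let us first explain the twisting. The symplectic-sum formulae of \cite{LR,Li} for $Z=X\#_VY$ add together the invariants of all classes that differ by rim tori. Ionel and Parker \cite{IP} proposed to separate these classes using abelian covers of $V^n$, usually infinite. Tehrani and Zinger \cite[section 1.2]{TZ} showed that this gives a sum of products when the covers have finitely generated homology or the group of rim tori is finite, and that in general the K\"unneth decomposition it needs does not exist.\footnote{Section 6 of \cite{P} sketches an analogous extension of the tropical formulae, assuming that compatible covers of the evaluation spaces are given, and suggests recording real periods in this way. Finite covers of a divisor also occur in the correlated invariants of \cite{BC}. For projective sums, curve classes that differ by rim tori differ by torsion, \cite[section 1.5]{TZ}; our formulae detect torsion too.}

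We work with one character $\chi$ at a time. A point of the evaluation space of an edge is a circle in $Z$, and the ways of trivializing $b$ on that circle form an $N$--fold cover of the evaluation space.\footnote{This is the usual transgression of a flat gerbe, as in \cite{FQ}. It twists orbifold Gromov--Witten theory in \cite{PRY}, and is close to the use of capping surfaces and group-ring coefficients in \cite{EGH}.} The cover depends on that edge alone. For a symplectic sum, the result is the usual formula with $H^*(V)$ replaced by the finite-dimensional space $H^*(V;L^{m_e})$, where the holonomy of the local system $L$ around a loop is the value of $\chi$ on the rim torus over it; see Corollary \ref{sum}. When three components of the singular fiber meet, the cover may be branched, but it is still an equidimensional submersion of exploded manifolds.

Next consider (\ref{gf3}). The map $\Delta$ is a diagonal, but its Poincar\'e dual in refined cohomology usually has no K\"unneth decomposition. In the algebraic setting, \cite{R,MR} obtain a sum of products by decomposing the strict transform of the diagonal in a sufficiently large blowup of all the evaluation spaces. Wu \cite{Wu}, building on \cite{ACGS}, gives an explicit formula when the gluing strata are toric.\footnote{For a related symplectic result, see \cite{VW}. A numerical formula for splitting the domain at one separating node is proved in \cite{HHS}.} Formula (\ref{gf3}) is explicit for arbitrary gluing strata. It uses only the ordinary diagonals of the strata of one fixed compactification for each edge. It is an identity in ordinary cohomology, so it is not tied to a particular construction of virtual classes.

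Here is a small example of (\ref{gf3}). Join two vertices by two edges, each with evaluation space $\ex T$, compactified to $\CC P^1$. Let $\zeta_1,\zeta_2$ be dual to the subgroups of $\ex T^2$ with primitive positive directions $(r,s)$ and $(r',s')$. The index $I$ is a set of boundary divisors of $\CC P^1\times\CC P^1$. The term $I=\emptyset$ is the naive intersection number $rs'+sr'$. The only other nonzero terms come from the corners $(0,0)$ and $(\infty,\infty)$, and each is $-\min(rs',sr')$. The total is the correct answer, $\abs{rs'-sr'}$.

Our last two results mark the limits of such formulae. Tehrani and Zinger conjectured that two classes with nonzero Gromov--Witten invariants that differ by rim tori must differ by torsion, \cite[Conjecture 1.5]{TZ}. Theorem \ref{rim} is a $4$--dimensional counterexample, so twisting is needed even for rational homology classes.

One would most like Theorem \ref{main} for \emph{all} insertions, including the vanishing ones, which do not extend over $\mathcal Z$.\footnote{For projective degenerations, Maulik and Ranganathan \cite[Theorem C]{MR2} prove that Gromov--Witten cycles with any insertions lie in the tautological span of those of the strata.} Theorem \ref{nogo} shows that this is impossible. It gives a diffeomorphism between two degenerations which identifies everything on the right side of (\ref{gf1}) and (\ref{gf2}), but does not preserve the Gromov--Witten invariants of the smooth fibers. A formula for all insertions would need more than relative invariants in cohomology, and we do not give one.

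\subsection{Technical assumptions}
Our assumptions and notation are those of \cite{P}; see \cite{iec} for exploded manifolds. Thus $\ex B$ is smooth and complete, its almost complex structure is $\bar\partial$--log compatible and tamed by a taming form $\omega$, and its tropical part $\totb{\ex B}$ has an integral-affine map to a vector space that is injective on each stratum. The required compactness is then proved in \cite{cem}. We write $\totl{\ex B}$ for the smooth part, and $\ex B\tc p$ for the tropical completion at $p\in\totb{\ex B}$. Curves with domain $\ex T$ are omitted. Cohomology has complex coefficients unless we say otherwise.

A normal-crossing degeneration is a proper map from a symplectic manifold $\mathcal Z$ to a disk, modelled on $z_1\cdots z_k$ along a central fiber with embedded components, whose explosion $\ex Z\to\ex D$ is a family of such exploded manifolds. K\"ahler degenerations of this form and symplectic sums are examples. In this setting, $Z$ is a smooth fiber, and $\ex B$ is a fiber over a point of $\ex D$ with positive tropical part.

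We use Parker's virtual fundamental class and his fiber-product theorem as stated in section \ref{inputs}. No new analysis is needed.

\subsection{Outline of paper}
Section \ref{caps} constructs the covers and the weights, and shows that weights multiply when a curve is cut. Section \ref{twisted} proves (\ref{gf1}) and (\ref{gf2}), and extracts single homology classes. Section \ref{numerical} proves (\ref{gf3}) and Theorem \ref{main}. The two counterexamples are in section \ref{examples}.

\section{Capping curves}\label{caps}

The smooth part of $\ex B$ has lost the vanishing cycles, so we need another space in which to measure the homology class of a curve. We describe it, and then use it to define the weight of a curve with ends. The goal is Proposition \ref{mult}.

\subsection{The space $\ex A^{\log}$}
Write $\arg(c\mathfrak t^a)=c/\abs c$. Refine the topology on the points of an exploded manifold $\ex A$ just enough to make the argument of every locally defined exploded function continuous, and identify points that no open set distinguishes. Call the result $\ex A^{\log}$. It is the analogue of the space of Kato and Nakayama \cite{KN}, and is functorial in $\ex A$.

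An exploded function on a chart is locally $g\mathfrak t^a\tilde z^\alpha$, with $g$ a continuous $\CC^*$--valued function. Therefore
\begin{equation}\label{chart}
(\RR^n\times\et mP)^{\log}=\RR^n\times P_+\times(S^1)^m\ ,
\end{equation}
where $P_+\subset\totl{\et mP}$ is the set on which all smooth monomials $\totl{\mathfrak t^a\tilde z^\alpha}$ are nonnegative. Fix $p$ in the interior of $P$. Multiplying each such monomial by $s^{a+\alpha\cdot p}$, for $s\in[0,1]$, contracts $P_+$. In particular (\ref{chart}) is connected, so a locally constant function on $\ex A^{\log}$ is locally constant on $\ex A$.

Tropical completion of a chart at $p$ keeps the coordinates, and keeps those smooth monomials whose tropical part vanishes at $p$. This gives a continuous map
\begin{equation}\label{incl}
(\ex A\tc p)^{\log}\longrightarrow\ex A^{\log}\ .
\end{equation}
It is the identity on the dense set of points with tropical part $p$, so it commutes with tropical completion of maps.

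\begin{lemma}\label{bundle}
If $\ex C\to\ex F$ is a family of curves, $\ex C^{\log}\to\ex F^{\log}$ is a bundle of compact oriented surfaces, with one boundary circle for each end. For a normal-crossing degeneration, $\ex Z^{\log}\to\ex D^{\log}$ is a fiber bundle with $Z$ and $\ex B^{\log}$ among its fibers.
\end{lemma}

\pf This is the rounding argument of \cite{NO}. Both maps are proper, so by \cite{Si} it suffices to show that each is locally a projection with manifold fibers. A family of curves is locally the product of $\ex F$ with a disk or with $\et1{[0,\infty)}$, or is locally given by $\tilde z_1\tilde z_2=\tilde w$, with $\tilde w$ a function on $\ex F$. The first two cases follow from (\ref{chart}). In the third, put $r_i=\abs{\totl{\tilde z_i}}$. Since $r_1r_2$ is a function on $\ex F^{\log}$, the pair $(r_1-r_2,\arg\tilde z_1)$ gives fiber coordinates. For the map $\tilde z_1\cdots\tilde z_k$, use $r_i-r_{i+1}$ and $\arg\tilde z_i$ for $i<k$.
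\done

We identify $Z$ with $\ex B^{\log}$ along a fixed path in $\ex D^{\log}$.

\begin{lemma}\label{cover}
Every principal $\ZZ_N$--bundle over $\ex A^{\log}$ is $\hat{\ex A}^{\log}\to\ex A^{\log}$ for a canonical complete, equidimensional, $N$--to--$1$ submersion $\hat{\ex A}\to\ex A$. The construction commutes with pullback and with tropical completion.
\end{lemma}

\pf For an exploded function $h$ on a chart $U$, let $U_h=\{\tilde y^N=h\}\subset U\times\ex T$. This is the pullback of the $N$th power map of $\ex T$, so it is a submersion of the stated kind. Its charts have the same polytopes as $U$, with a finer lattice of monomials, so $P_+$ is unchanged. Hence $U_h^{\log}$ is the bundle of $N$th roots of $\arg h$. By (\ref{chart}), every principal $\ZZ_N$--bundle over $U^{\log}$ has this form, with $h$ a monomial.

An isomorphism between the bundles for $h$ and $h'$ is a continuous $N$th root of $\arg(h'/h)$. Locally $h'/h=g\mathfrak t^a\tilde z^\alpha$, and the existence of this root forces $N$ to divide $\alpha$. The root is then the argument of a unique exploded function with $N$th power $h'/h$. So each isomorphism of bundles lifts uniquely to an isomorphism $U_h\to U_{h'}$, and the $U_h$ glue. Pullback and tropical completion both preserve the equation $\tilde y^N=h$.
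\done

We call these maps, and their products, covers. The tropical completion of a cover at $p\in\totb{\ex A}$ means the disjoint union of its completions at the points over $p$.

\subsection{Caps and weights}
Fix an Eilenberg--MacLane space $K=K(\ZZ_N,2)$ and a continuous map $b\co\ex B^{\log}\to K$. By (\ref{incl}), $b$ induces such a map for every $\ex B\tc v$.

Recall the evaluation space $\End\ex B$ from \cite[section 3]{P}. An end with derivative $w=0$ is evaluated in $\ex B$. An end with derivative $w\ne0$ is evaluated in a quotient $\ex E$ of a component $\ex B^w$ of the space of integral vectors on $\ex B$. Up to a factor $\RR^n$, the quotient map is locally $\et m{P_w}\to\et{m-1}{P/w}$, where $P_w$ is the union of the strata of $P$ tangent to $w$. A nonnegative affine function on $P_w$ that vanishes somewhere is constant along $w$, so these two charts have the same smooth monomials. By (\ref{chart}), $(\ex B^w)^{\log}\to\ex E^{\log}$ is a circle bundle. Denote its fiber over $y$ by $S_y$. This circle maps to $\ex B^{\log}$, and is oriented by $w$. When $w=0$, let $S_y$ be the point $y$.

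\begin{defn}
A cap at $y$ is a homotopy class, relative to $S_y$, of extensions of $b\co S_y\to K$ over the cone on $S_y$.
\end{defn}

When $w=0$ there is one cap. Otherwise $\pi_2K=\ZZ_N$ acts freely and transitively on the caps at $y$, because $K$ is simply connected. Homotopy extension transports caps along paths, and makes them a principal $\ZZ_N$--bundle over $\ex E^{\log}$. Lemma \ref{cover} gives a cover $\hat{\ex E}\to\ex E$. From now on, if a space, stack or Kuranishi category maps to a product of evaluation spaces, a hat indicates its pullback to the product of these covers. A point of the hatted moduli stack is a curve $f\co\ex C\to\ex B$ with a collection $d$ of caps, one at each end.

The boundary circle of $\ex C^{\log}$ at an end maps to $S_y$, where $y$ is the evaluation of $f$ at that end. Coning off the boundary circles and using $d$ extends $b\circ f^{\log}$ to a map from a closed oriented surface to $K$. If this map represents $j\in H_2(K;\ZZ)=\ZZ_N$, define the weight
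\[
\chi_b(f,d):=e^{2\pi\sqrt{-1}\,j/N}\ .
\]

\begin{lemma}\label{const}
The weight is locally constant in every family of capped curves.
\end{lemma}

\pf Let $\ex F$ parametrize the family. Over a path in $\ex F^{\log}$, the surface bundle of Lemma \ref{bundle} is trivial and the caps move by homotopy extension. So the maps to $K$ at the two ends of the path are homotopic. By (\ref{chart}), any two points over a coordinate chart of $\ex F$ are joined by a path.
\done

If every end has derivative $0$, as when $\totb{\ex B}$ is bounded, the closed surface already maps to $\ex B^{\log}$. Its class $A(f)\in H_2(\ex B^{\log};\ZZ)$ is locally constant by the same argument, and the weight is $\chi(A(f))$, where $\chi$ is the character induced by $b$.

Now let $\gamma$ be a tropical curve in $\totb{\ex B}$, and let $\gamma_v$ be the star of a vertex $v$, with its edges extended to rays in $\totb{\ex B\tc v}$. An edge $e$ leaving $v$ has an evaluation space $\ex E_e\subset\End(\ex B\tc v)$. For an internal edge, the evaluation spaces from its two vertices are identified in \cite{P}. Their circles $S_y$ agree too: under (\ref{incl}), both are the orbits of the direction of $e$ over the closure of the stratum containing $e$. Only the orientations differ. So there is a single cover $\hat{\ex E}_e$, on which the two actions of $\ZZ_N$ are inverse. For an end of $\gamma$, $\hat{\ex E}_e$ is a tropical completion of the cover of $\End\ex B$.

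\begin{prop}\label{mult}
Let $f$ be a curve with tropical part $\gamma$, cut into curves $f_v$ in $\ex B\tc v$. Choose a cap for every edge of $\gamma$. Let $d$ be the caps at the ends of $\gamma$, and $d_v$ the caps at the edges leaving $v$. Then
\[
\chi_b(f,d)=\prod_v\chi_b(f_v,d_v)\ .
\]
\end{prop}

\pf Let $\ex C$ and $\ex C_v$ be the domains of $f$ and $f_v$. In the coordinates of Lemma \ref{bundle}, each internal edge gives a circle $r_1=r_2=0$ in $\ex C^{\log}$. Cutting along these circles yields the surfaces $\ex C_v^{\log}$. The maps $f$ and $f_v$ agree on the stratum over $v$, which is dense in $\ex C_v^{\log}$, so $f_v^{\log}$ followed by (\ref{incl}) is the restriction of $f^{\log}$. The sum of the capped surfaces of the $f_v$ therefore differs from the capped surface of $f$ by two cones on each cutting circle. These two cones have the same map to $K$ and opposite orientations, so they cancel in homology.
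\done

\section{Twisted gluing formulae}\label{twisted}

\subsection{Virtual classes and cutting}\label{inputs}
The moduli stacks of holomorphic curves have embedded Kuranishi structures, unique up to cobordism, on which the evaluation map $ev$ may be taken to be a submersion, \cite{evc}. For a complete, relatively oriented map $\pi\co\K\to\ex A$ from a Kuranishi category, \cite{vfc} defines a pushforward $\pi_!$ on refined cohomology generated by functions. We use the following properties, which are Theorems 1.1--1.3 and Lemma 7.7 of \cite{vfc}.

\begin{enumerate}
\item[(V1)] The pushforward of a class defined on the ambient stack depends only on the cobordism class of $\K$ in that stack.
\item[(V2)] If $\K\to\ex A\to\ex G$ is a complete submersion, $\pi_!$ commutes with base change along any map $\ex G'\to\ex G$.
\item[(V3)] If $\K$ is a weak product of the $\K_v$, meaning a product with its charts shrunk to be compatible, then $(\prod\pi_v)_!\prod\theta_v=\prod(\pi_v)_!\theta_v$.
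\item[(V4)] $(\pi_!\theta)\tc{p'}=\sum_{\totb\pi(p)=p'}(\pi\tc p)_!(\theta\tc p)$, a sum with finitely many nonzero terms.
\end{enumerate}

For a tropical curve $\gamma$, let $\ex A_v$ be the product of the $\ex E_e$ over the edges leaving $v$. Put $\ex A=\prod_v\ex A_v$ and $\ex Y=\prod_e\ex E_e$. The map $\Delta\co\ex Y\to\ex A$ is the diagonal for each internal edge, and $i^{[\gamma]}$ projects $\ex Y$ to the factors belonging to ends of $\gamma$. The enhanced evaluation map $EV$ of \cite[section 5]{P} also records the stabilized domain. Its target $\mathcal X$ maps to the target of $ev$, and there are maps
\[
\prod_v\mathcal X^{[\gamma_v]}\xleftarrow{\ \Delta\ }\ex Y'\xrightarrow{\ I^{[\gamma]}\ }\mathcal X\tc{\totb{EV}\gamma}
\]
lying over $\Delta$ and $i^{[\gamma]}$. Let $G$ be the product, over the internal edges, of $\ZZ_{m_e}$ if $m_e\neq0$ and of $\ex T$ if $m_e=0$, acting trivially. We use two results of \cite{P}.

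\begin{enumerate}
\item[(P1)] Let $\K_v$ be an $ev$--submersive Kuranishi category for curves in $\ex B\tc v$ with the ends of $\gamma_v$. Some weak product $\K$ of the $\K_v$ pulls back, under the cutting map, to a Kuranishi category for $\gamma$--decorated curves in $\ex B$. Its tropical completion $\K^\gamma$ at $\gamma$ is the base change of $\K$ along $\ex Y/G\to\ex A/G^2$, and also along $\ex Y'\to\prod_v\mathcal X^{[\gamma_v]}$. (Proposition 4.3 and Lemmas 4.4 and 5.1.)
\item[(P2)] Pull back a Kuranishi structure from undecorated curves to $\gamma$--decorated curves. After tropical completion at $\gamma$, forgetting the decoration is an $\abs{\Aut\gamma}$--fold cover. (Proof of Lemma 4.9.)
\end{enumerate}

\subsection{The formulae}
Let $W$ be a sum of tautological line-bundles at the ends of curves, with top Chern class $c(W)$. Write $g$, $n$ and $E$ for genus, number of ends and energy. By Lemma \ref{const}, $\chi_b$ is a closed $0$--form on the stack of capped curves. Pushing forward from a hatted Kuranishi category to the hatted targets, define
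\[
\eta_b:=ev_!\bigl(\chi_b\,\hbar^{2g-2+n}q^Ec(W)\bigr)\qquad\text{and}\qquad\mu_b:=EV_!\bigl(\chi_b\,q^Ec(W)\bigr)\ .
\]
As in \cite{P}, $\mu_b$ is defined to be $0$ on the components of $\mathcal X$ that are not orbifolds. Cobordisms pull back to covers, so by (V1) these classes do not depend on the Kuranishi structure, and do not change along a path of tamed almost complex structures with cohomologous taming forms.

Define $\eta_b\tc\gamma$ and $\mu_b\tc\gamma$ by first applying tropical completion at $\gamma$. Define $\eta_b^{[\gamma_v]}$ and $\mu_b^{[\gamma_v]}$ using $\hat\K_v$ and the summands $W_v$ of $W$ whose ends are attached to $v$. These are invariants of $\ex B\tc v$ of the same kind, so our formulae can be iterated. The maps $\Delta$, $i^{[\gamma]}$ and $I^{[\gamma]}$ lift to the covers, where we keep their names.

\begin{thm}\label{tg}
Formulae (\ref{gf1}) and (\ref{gf2}) hold for every $b$, $W$ and $\gamma$.
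\end{thm}

\pf Take $\K$ and $\K^\gamma$ from (P1). Then $\hat\K=\K\times_{\ex A}\hat{\ex A}$ is a weak product of the $\hat\K_v$. Moreover $\hat\K^\gamma=\K^\gamma\times_{\ex Y}\hat{\ex Y}$ is the base change of $\hat\K$ along $\hat{\ex Y}/G\to\hat{\ex A}/G^2$, because both are the base change of $\K$ to $\hat{\ex Y}/G$. Let $\theta$ be the product over $v$ of the forms defining the $\eta_b^{[\gamma_v]}$. We claim that pushforward from $\hat\K^\gamma$ to $\hat{\ex Y}$ gives\footnote{For $N=1$ this is the equation derived in the proof of Theorem 4.8 of \cite{P}. In the statement of that theorem, $k_\gamma$ is printed on the other side.}
\begin{equation}\label{step1}
ev_!\cut^*\theta=k_\gamma\,\Delta^*\prod_v\eta_b^{[\gamma_v]}\ .
\end{equation}
Suppose $G$ is finite. By (V3), the pushforward of $\theta$ to the orbifold $\hat{\ex A}/G^2$ is represented on $\hat{\ex A}$ by $\abs G^2\prod_v\eta_b^{[\gamma_v]}$. Similarly, the pushforward of $\cut^*\theta$ to $\hat{\ex Y}/G$ is represented by $\abs G$ times the left side of (\ref{step1}). As $\abs G=k_\gamma$, (V2) gives (\ref{step1}). If $G$ is infinite, $\hat\K^\gamma$ is a $\ex T$--bundle, and both $ev$ and $\cut^*\theta$ come from its base. The pushforward then vanishes, and so does $k_\gamma$.

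Next we show that
\begin{equation}\label{step2}
i^{[\gamma]}_!ev_!\cut^*\theta=N^\ell\abs{\Aut\gamma}\,\eta_b\tc\gamma\ .
\end{equation}
Curves with tropical part $\gamma$ are dense in each chart of $\hat\K^\gamma$. So Proposition \ref{mult} and Lemma \ref{const} show that the product of the weights at the vertices is everywhere the weight of the uncut curve. Energy and $2g-2+n$ are additive under cutting, so
\[
\cut^*\theta=\chi_b\,\hbar^{2g-2+n}q^Ec(W)\ .
\]
This does not involve the caps on internal edges. Let $c$ be the $N^\ell$--to--$1$ map from $\hat{\ex Y}$ that forgets those caps. By (V2), $ev_!\cut^*\theta=c^*\sigma$, where $\sigma$ is the pushforward of the same form with caps at the ends only. The map $i^{[\gamma]}$ factors through $c$, and $c_!c^*\sigma=N^\ell\sigma$. By (V1), we may compute $\sigma$ with the Kuranishi structure from (P2), which shows that the pushforward of $\sigma$ to the ends is $\abs{\Aut\gamma}\eta_b\tc\gamma$. This proves (\ref{step2}), and hence (\ref{gf1}).

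For (\ref{gf2}), omit $\hbar$ from $\theta$, and use the second description of $\K^\gamma$ in (P1). It makes $\hat\K^\gamma$ the base change of $\hat\K$ along $\hat{\ex Y}'\to\prod_v\hat{\mathcal X}^{[\gamma_v]}$. On orbifold components, (V2) and (V3) give
\[
EV_!\cut^*\theta=\Delta^*\prod_v\mu_b^{[\gamma_v]}\ ,
\]
as in \cite[Theorem 5.2]{P}. The proof of (\ref{step2}), with $\hat{\ex Y}'$ in place of $\hat{\ex Y}$, shows that $I^{[\gamma]}_!$ sends the left side to $N^\ell\abs{\Aut\gamma}\mu_b\tc\gamma$, provided that the other components contribute nothing to $\mu_b\tc\gamma$. Those components have a genus-$0$ vertex with one or two edges, all of multiplicity $0$. As in \cite[Lemma 5.3]{P}, there is then an edge-length parameter along which $I^{[\gamma]}\circ EV$ is constant. The caps and weight are constant along it too, so the pushforward still vanishes.
\done

\subsection{Single homology classes}
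Let $\mathcal Z$ be a normal-crossing degeneration. For $\alpha_1,\dots,\alpha_n\in H^*(\mathcal Z)$, write $\langle\alpha\rangle_{g,A}$ for the integral of $c(W)\prod ev_i^*\alpha_i$ over the virtual class of genus-$g$ curves in $Z$ of class $A$. Forms on $\mathcal Z$ pull back to forms on $\ex B$ that are generated by functions, so they have tropical completions. Let $\alpha_v$ be the product of the completions of the $\alpha_i$ whose ends are attached to $v$, and put
\[
\zeta_v:=\eta_b^{[\gamma_v]}\wedge\alpha_v\ .
\]

\begin{thm}\label{single}
Let $\chi$ be a character of $H_2(Z;\ZZ)\otimes\ZZ_N$. Some $b$ induces $\chi$, and for any such $b$,
\begin{equation}\label{chi}
\sum_{g,A}\chi(A)\hbar^{2g-2+n}q^{\omega(A)}\langle\alpha\rangle_{g,A}=\sum_\gamma\pm\frac{k_\gamma}{N^\ell\abs{\Aut\gamma}}\int_{\hat{\ex Y}}\Delta^*\prod_v\zeta_v\ .
\end{equation}
Each coefficient on the right is a finite sum. Fix $g$ and $A$, and let $C_\chi$ be the coefficient of $\hbar^{2g-2+n}q^{\omega(A)}$. For sufficiently divisible $N$,
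\begin{equation}\label{fourier}
\langle\alpha\rangle_{g,A}=\frac1{\abs{H_2(Z;\ZZ)\otimes\ZZ_N}}\sum_\chi\chi(A)^{-1}C_\chi\ ,
\end{equation}
and this equals the corresponding integral over curves $f$ in $\ex B$ with $A(f)=A$.
\end{thm}

\pf By universal coefficients, $\chi$ comes from a class in $H^2(Z;\ZZ_N)$, and so from a map $b$. This group is finite, so after a base change $\tilde z\mapsto\tilde z^r$ of $\ex D$, the monodromy acts trivially on it. The new family still has $Z$ and $\ex B$ as fibers. By Lemmas \ref{bundle} and \ref{cover} and the Wang sequence, $b$ extends over the new $\ex Z^{\log}$.

By Lemma \ref{const}, the weight is now locally constant on the stack of curves in this family. Push the weighted integrand forward to the connected base. The result in degree $0$ is constant, so by (V2) the left side of (\ref{chi}) equals the weighted integral over curves in $\ex B$. By (V4), each coefficient of that integral is a finite sum of contributions of tropical curves, which Theorem \ref{tg} computes. For each $\gamma$, compactness leaves finitely many ways to share a given genus and energy among the vertices.

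Also by compactness, finitely many classes of energy $\omega(A)$ contain a holomorphic curve of genus $g$ with $n$ ends in $Z$ or in $\ex B$. For sufficiently divisible $N$, none of them except $A$ is congruent to $A$ modulo $N$, because $H_2(Z;\ZZ)$ is finitely generated. Orthogonality of characters gives the remaining statements.
\done

Suppose now that there are no triple intersections, so $Z$ is a symplectic sum along a divisor $V$. For $m_e\ne0$, $\ex E_e$ is a component $V_e$ of $V$, the circles $S_y$ are its normal circles, and $\hat{\ex E}_e$ is an ordinary covering space. Orient $e$, and let $L_e$ be the rank-one local system of functions on this cover that transform like the weight of a curve leaving along $e$ with multiplicity $1$. Transporting a cap around a loop changes it by the value of $b$ on the rim torus over that loop. So, with suitable orientations, the holonomy of $L_e$ is the value of $\chi$ on this torus.

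An end of multiplicity $m_e$ covers $S_y$ with degree $m_e$, so at the two vertices of $e$ the weight is a flat section of $L_e^{m_e}$ and of $L_e^{-m_e}$ respectively. Given classes $\beta_e$ with the dual coefficients for the internal edges at $v$, the form
\[
\chi_b\,\hbar^{2g-2+n}q^Ec(W_v)\,ev^*\Bigl(\alpha_v\wedge\prod_e\beta_e\Bigr)
\]
does not depend on the caps. Call its integral over $[\K_v]$ the twisted relative invariant $\langle\alpha_v\mid\beta\rangle_v$.

\begin{cor}\label{sum}
For a symplectic sum, the left side of (\ref{chi}) equals
\[
\sum_\gamma\frac{\prod_em_e}{\abs{\Aut\gamma}}\sum_\beta\pm\prod_v\langle\alpha_v\mid\beta\rangle_v\ .
\]
Here each vertex of $\gamma$ lies at a vertex of $\totb{\ex B}$, each internal edge has $m_e>0$, and $\beta$ runs over dual bases of $H^*(V_e;L_e^{-m_e})$ and $H^*(V_e;L_e^{m_e})$ for each internal edge.
\end{cor}

\pf We may assume $k_\gamma\ne0$. A vertex in the interior of an edge of the graph $\totb{\ex B}$ can then slide along it without changing the integral in (\ref{chi}). Each coefficient is a finite sum, so that integral is zero. For the remaining $\gamma$, integrating over the positions of the ends turns $\zeta_v$ into an ordinary class in $\bigotimes_eH^*(V_e;L_e^{\pm m_e})$. The factor $N^{-\ell}$ converts the integral over $\prod\hat{\ex E}_e$ to one over $\prod V_e$. Expand this using Poincar\'e duality with local coefficients.
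\done

\section{Numerical gluing formula}\label{numerical}

With triple intersections, the integral in (\ref{chi}) takes place in refined cohomology, which is usually infinite-dimensional. We first move it to the ordinary cohomology of a compact manifold, and then compute the class of the diagonal there.

\subsection{Models}
The spaces $\hat{\ex E}_e$, $\hat{\ex A}_v$ and $\hat{\ex Y}$ are covers of tropical completions. So the polytopes in each connected component are cones with a common apex. A subdivision into unimodular cones at this apex defines a refinement with charts $\RR^n\times\et m{[0,\infty)^m}$. Call the smooth part of such a refinement a \emph{model}. It is a compact oriented manifold $M$, compactifying the manifold of points over the apex. Each ray $\rho$ gives a divisor $D_\rho\subset M$. Its local equations $\totl{\tilde z_i}$ differ by nonvanishing smooth functions, so they define a complex line-bundle with a section. These divisors are embedded and transverse. Any finitely many subdivisions into rational cones have a common unimodular subdivision.

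\begin{lemma}\label{model}
In refined cohomology, each coefficient of $\zeta_v$ is the pullback of a class in $H^*(M_v)$, for some model $M_v$ of $\hat{\ex A}_v$.
\end{lemma}

\pf The class $\alpha_v$ comes from any model, so consider a coefficient $\eta$ of $\eta_b^{[\gamma_v]}$. We first check that $\eta$ equals its tropical completion at the apex. By (V4), that completion is a finite sum over the tropical curves $\gamma'$ whose evaluation is the apex. The tropical parts of the charts of $\K_v$ are cones, and rescaling fixes only $\gamma_v$; see the end of the proof of \cite[Lemma 4.4]{P}. So the term for $\gamma_v$ is $\eta$. Any other $\gamma'$ has infinitely many rescalings in the same stratum. The completions at these points differ by translations that $ev$ sends to zero, so they contribute equally. Hence they contribute zero.

So $\eta$ is represented by the tropical completion $\theta$ of a closed refined form generated by functions. By the definition of refined forms in \cite[section 9]{dre}, $\theta$ locally pulls back to an ordinary form under a complete, surjective, equidimensional submersion $r\co U'\to U$. Since we have applied tropical completion, we may take the polytopes of $U'$ to be cones, mapped injectively to rational subcones at the apex. By compactness, finitely many such subcones suffice. Choose a model $M_v$ in which all of them are unions of cones.

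Over this refinement, $r$ maps each cone bijectively to a cone, with finite index on lattices. After base change of a chart by $\tilde z_i\mapsto\tilde z_i^l$, for suitable $l$, it is an isomorphism on polytopes. By the inverse function theorem, it then has local sections. So, near each point of $M_v$, $\theta$ becomes an ordinary form after such a base change.

Refined forms with this last property make up a complex of fine sheaves on $M_v$, containing the de Rham complex. By \cite[Lemma 4.1]{dre}, the cohomology of $\RR^n\times\et m{[0,\infty)^m}$ consists of the constants. Averaging primitives over the group of the base change shows that our complex resolves the constant sheaf. Therefore $\theta$ is cohomologous to a smooth form on $M_v$.
\done

\subsection{The diagonal}
Let $E$ be a model with divisors $D_j$, $j\in J$. For $I\subset J$, put $D_I=\bigcap_{j\in I}D_j$, so $D_\emptyset=E$. Let $\delta_I\in H^*(D_I\times D_I)$ be dual to the diagonal. Let $p\co\tilde E\to E\times E$ be the blowup of all the $D_j\times D_j$. It is again a model. Write $t_j$ for the Thom class of the $j$th exceptional divisor, $t_I=\prod_{j\in I}t_j$, and $\tilde\Delta$ for the strict transform of the diagonal. The class $t_I$ is supported on $p^{-1}(D_I\times D_I)$, where $p^*\delta_I$ is defined, so their product is a class on $\tilde E$.

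\begin{lemma}\label{diag}
The Poincar\'e dual of $\tilde\Delta$ is $\sum_{I\subset J}(-1)^{\abs I}\,t_I\,p^*\delta_I$.
\end{lemma}

\pf Near a point of the diagonal, use coordinates $(z,w)$ and $(z',w')$ on the two factors, with the $z_j$ defining the divisors through that point. Up to exchanging $z_j$ and $z_j'$, a chart on $\tilde E$ has $z_j'=s_jz_j$. The preimage of the diagonal is given by $w=w'$ and $z_j(1-s_j)=0$. It is the union of closed submanifolds $\Gamma_I$ given by
\[
w=w',\qquad z_j=0\ \ (j\in I),\qquad s_j=1\ \ (j\notin I).
\]
Each $\Gamma_I$ is a $(\CC P^1)^I$--bundle over $D_I$, so it has the dimension of $E$, and $\Gamma_\emptyset=\tilde\Delta$.

The class $t_Ip^*\delta_I$ is supported on $\bigcup_{I'\supset I}\Gamma_{I'}$, and its degree is the codimension of this set. Distinct $\Gamma_{I'}$ meet in codimension at least $2$, so the class is a combination of the duals of their components, with coefficients determined at general points. At a general point of $\Gamma_{I'}$, it is the Thom class of the equations $w=w'$, $z_j=0$ for $j\in I$, and $z_j(1-s_j)=0$ for $j\in I'\setminus I$. There $s_j\neq1$, so these equations are transverse and give the complex orientation. Thus $t_Ip^*\delta_I$ is dual to $\sum_{I'\supset I}\Gamma_{I'}$. Only $\Gamma_\emptyset$ survives in the alternating sum.
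\done

\subsection{The formula}
For each internal edge $e$ of $\gamma$, choose an orientation and any model $E_e$ of $\hat{\ex E}_e$. Put $E=\prod_eE_e$, and keep the notation above. Let $M_v$ be models of the $\hat{\ex A}_v$, fine enough to map to $E_e$ for each internal edge at $v$. Then $M=\prod_vM_v$ has a map
\[
u\co M\longrightarrow E\times E\ .
\]
Let $R$ be the set of rays of $M$, and use coordinates $\xi_\rho$ on $\RR^R$. For $j\in J$, let $x_j$ be the linear function whose coefficient of $\xi_\rho$ is the multiplicity of $D_\rho$ in $u^*(D_j\times E)$. Define $y_j$ likewise from $E\times D_j$. These functions are read off from the tropical evaluation maps.

Choose a unimodular subdivision $\Sigma$ of $[0,\infty)^R$ so that every $\min(x_j,y_j)$ is linear on every cone. For a maximal cone $\sigma$, let $\min(x_j,y_j)_\sigma$ be this linear function, and let $e_\sigma$ be the product of the linear functions dual to the generators of $\sigma$. Define the numbers $c_{I,k}$, for $k\in\mathbb N^R$, by
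\begin{equation}\label{Q}
\sum_kc_{I,k}\,\xi^k:=\Bigl(\prod_{\rho\in R}\xi_\rho\Bigr)\sum_\sigma\frac{\prod_{j\in I}\min(x_j,y_j)_\sigma}{e_\sigma}\ .
\end{equation}
The right side is Brion's pushforward of a piecewise polynomial, \cite{Br}.\footnote{We use it with supports, in the manner of the homological piecewise polynomials of \cite{PRSS}.} Finally, put
\[
M_k:=\bigcap_{k_\rho>0}D_\rho\qquad\text{and}\qquad\nu_k:=\prod_{k_\rho>0}[D_\rho]^{k_\rho-1}\in H^*(M)\ .
\]

\begin{thm}\label{ng}
The expression (\ref{Q}) is an integer polynomial, homogeneous of degree $\abs I$. If $c_{I,k}\ne0$, then $u(M_k)\subset D_I\times D_I$. For every $\zeta\in H^*(M)$,
\begin{equation}\label{num}
\int_{\hat{\ex Y}}\Delta^*\zeta=\sum_{I\subset J}(-1)^{\abs I}\sum_kc_{I,k}\int_{M_k}\zeta\wedge\nu_k\wedge u^*\delta_I\ .
\end{equation}
\end{thm}

\pf Let $T=(\CC^*)^R$, and let $P\to M$ be the $T$--bundle of frames of the line-bundles of the $D_\rho$. Their sections give an equivariant map $s\co P\to\CC^R$, which is a submersion because the divisors are transverse. Let $X_\Sigma\to\CC^R$ be the proper toric map defined by $\Sigma$. Then
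\[
\pi\co\tilde M:=(P\times_{\CC^R}X_\Sigma)/T\longrightarrow M
\]
is a finer model. On each chart of $\tilde M$, one of the two equations pulled back from $D_j\times E$ and $E\times D_j$ divides the other. So $u$ lifts to $\tilde u\co\tilde M\to\tilde E$, and the $j$th exceptional divisor pulls back to the divisor of the piecewise linear function $\min(x_j,y_j)$.

The map $\tilde u$ is the smooth part of a submersion of exploded manifolds, so it sends each open stratum submersively to an open stratum. The equations $s_j=1$, $w=w'$ show that $\tilde\Delta$ is transverse to every stratum of $\tilde E$. Hence $\tilde u$ is transverse to $\tilde\Delta$, and $\tilde u^{-1}\tilde\Delta$ is a compact submanifold transverse to the divisors. Away from the divisors, it is the manifold of points of $\hat{\ex Y}$ over the apex. The form $\Delta^*\zeta$ is an ordinary form on a refinement of $\hat{\ex Y}$ by cones, so by definition its integral is the integral over this manifold. Lemma \ref{diag} and the projection formula now give
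\begin{equation}\label{proj}
\int_{\hat{\ex Y}}\Delta^*\zeta=\sum_I(-1)^{\abs I}\int_M\zeta\wedge(\pi_*\tilde u^*t_I)\wedge u^*\delta_I\ .
\end{equation}
Here $\pi_*\tilde u^*t_I$ is a class with supports in $S_I=u^{-1}(D_I\times D_I)$, and $u^*\delta_I$ is a class on $S_I$.

Let $V_I\subset\CC^R$ be the common zero set of the monomials with exponents $x_j$ and $y_j$ for $j\in I$. It is a union of coordinate subspaces, and $S_I=s^{-1}(V_I)/T$. Intersect the toric divisors of the functions $\min(x_j,y_j)$, $j\in I$, in $X_\Sigma$, and push forward to get a class $\kappa_I$ in the equivariant Chow group of $V_I$. Proper pushforward commutes with base change by the submersion $s$, so $\pi_*\tilde u^*t_I$ is the pullback of $\kappa_I$, as a class with supports.

For $S\subset R$, let $\CC_S$ be the subspace on which the coordinates in $S$ vanish. Identify $\xi_\rho$ with the equivariant class of $\CC_{\{\rho\}}$. Equivariant Chow groups are generated over $\ZZ[\xi]$ by invariant subvarieties, \cite[Theorem 2.1]{Br}, so $\kappa_I$ is a combination of the classes $[\CC_S]$ with $\CC_S\subset V_I$. For $\rho\notin S$ we have $\xi_\rho[\CC_S]=[\CC_{S\cup\{\rho\}}]$. Applying this repeatedly gives
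\[
\kappa_I=\sum_kc'_k\Bigl(\prod_{k_\rho>0}\xi_\rho^{k_\rho-1}\Bigr)[\CC_{\{\rho\,:\,k_\rho>0\}}]\ ,
\]
where the $c'_k$ are integers and only subspaces of $V_I$ occur. The image of $\kappa_I$ in the equivariant Chow ring $\ZZ[\xi]$ of $\CC^R$ is then $\sum_kc'_k\xi^k$. On the other hand, localization at the fixed points of $X_\Sigma$ shows that this image is the right side of (\ref{Q}). So $c'_k=c_{I,k}$, which proves the first two statements. The $k$th term of $\kappa_I$ pulls back to $c_{I,k}\nu_k$ times the Thom class of $M_k$. Substituting in (\ref{proj}) gives (\ref{num}).
\done

Every ingredient of (\ref{num}) is a product. The manifold $M_k$ is a product of strata $M_{v,k}\subset M_v$, and $\nu_k=\prod_v\nu_{v,k}$. Likewise $D_I$ is a product of strata $D_{I_e}\subset E_e$. Write the class of the diagonal of $D_{I_e}$ as $\sum_{a_e}\beta_{a_e}\otimes\beta^{a_e}$. For $a=(a_e)$, define $\theta_v^{I,k,a}\in H^*(M_v)$ to be the pushforward from $M_{v,k}$ of
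\[
\nu_{v,k}\wedge\prod_{e\text{ starting at }v}\beta_{a_e}\wedge\prod_{e\text{ ending at }v}\beta^{a_e}\ ,
\]
where the classes $\beta$ are pulled back by the maps $M_{v,k}\to D_{I_e}$. With $\zeta=\prod_v\zeta_v$, (\ref{num}) becomes (\ref{gf3}). The factor $\int\zeta_v\wedge\theta_v^{I,k,a}$ is the twisted Gromov--Witten invariant of $\ex B\tc v$ with insertion $\alpha_v\wedge\theta_v^{I,k,a}$.

To finish the proof of Theorem \ref{main}, note that (\ref{fourier}) involves finitely many coefficients of finitely many $\zeta_v$. Lemma \ref{model} gives models carrying all of them. Apply (\ref{gf3}) to each integral in (\ref{chi}), and substitute in (\ref{fourier}).

\section{Rim tori and vanishing insertions}\label{examples}

Both counterexamples come from mapping tori. Let $\phi$ be a symplectomorphism of a closed symplectic manifold $(F,\omega_F)$, and put
\[
F_\phi=\RR\times F/\bigl((x+1,p)\sim(x,\phi(p))\bigr)\qquad\text{and}\qquad Z_\phi=S^1\times F_\phi\ .
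\]
Give $Z_\phi$ the form $dx\wedge d\vartheta+\omega_F$, with $\vartheta$ the coordinate on $S^1$. Let $\mathcal S$ be a K\"ahler degeneration of an elliptic curve to a cycle of two spheres, so $\pi_1\mathcal S=\ZZ$. The flat $F$--bundle $\mathcal Z_\phi\to\mathcal S$ with holonomy $\phi$ is a degeneration of $Z_\phi$ that collapses the $\vartheta$--circle. It presents $Z_\phi$ as the symplectic sum of two copies of $\CC P^1\times F$ along $V=\{0,\infty\}\times F$, identified by the identity at $0$ and by $\phi$ at $\infty$. Let $\ex B_\phi$ be its exploded fiber.

\subsection{Rim tori}

\begin{thm}\label{rim}
There is a $4$--dimensional symplectic sum with classes $A_1$ and $A_2$ whose genus-$1$ Gromov--Witten invariants both equal $-2$, and whose difference is a rim torus of infinite order. So Conjecture 1.5 of \cite{TZ} is false.
\end{thm}

\pf Let $F$ be a surface of genus $3$, and suppose for now that $\phi$ has nondegenerate fixed points. Each fixed point $p$ gives a closed orbit $\lambda_p\subset F_\phi$, and a torus $T_p=S^1\times\lambda_p$. Apply Theorem \ref{single} and Corollary \ref{sum} to genus-$1$ curves with no ends and degree $1$ over the elliptic curve. The only relevant $\gamma$ has two vertices of genus $0$, joined by two edges of multiplicity $1$. The curves at each vertex are the regular spheres $\CC P^1\times\{p\}$. So the two relative invariants are dual to the diagonal and to the graph of $\phi$ in $F\times F$, carrying their weights. They meet transversely at the fixed points, where the product of the weights is $\chi(T_p)$ by Proposition \ref{mult}. As $\chi$ is arbitrary, for $A$ of degree $1$ we get
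\begin{equation}\label{lef}
\langle\ \rangle_{1,A}=\sum_{[T_p]=A}\operatorname{index}(\phi,p)\ .
\end{equation}
This recovers a computation of Ionel and Parker, \cite{IPmaps}.

Now write $F$ as the union of two surfaces $\Sigma_1,\Sigma_2$, each of genus $1$ with two boundary circles, and two annuli joining them. On the annuli use coordinates $(s,t)\in[0,1]\times\RR/\ZZ$, with area form $\pm ds\wedge dt$ and with $s=0$ along $\Sigma_1$. Orient both $t$--circles to represent the same class $c\ne0$ in $H_1(F;\ZZ)$. Let $\phi$ be the identity on the $\Sigma_i$, and $(s,t)\mapsto(s,t+h(s))$ on the annuli, where $h$ increases strictly from $0$ to $1$ and is flat at the endpoints. A loop crosses from $\Sigma_1$ to $\Sigma_2$ as often as it crosses back, so $\phi$ acts trivially on homology. Therefore $c$ has infinite order in $H_1(F_\phi;\ZZ)$, and the rim torus $S^1\times c$ has infinite order in $H_2(Z_\phi;\ZZ)$.

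The fixed set of $\phi$ is $\Sigma_1\cup\Sigma_2$. Let $A_i=[T_p]$ for $p\in\Sigma_i$. An arc from $\Sigma_1$ to $\Sigma_2$ across one annulus differs from its image under $\phi$ by $c$, so $A_1-A_2=\pm[S^1\times c]$. On the boundary of a thin neighborhood of $\Sigma_i$, $\phi$ is a small nonzero rotation. By the Poincar\'e--Hopf theorem, the fixed points of a small generic Hamiltonian perturbation of $\phi$ in this neighborhood have total index equal to the Euler characteristic of $\Sigma_i$, which is $-2$. Now apply (\ref{lef}).

The answer does not depend on the construction of virtual classes. Take $J$ preserving the horizontal and vertical tangent spaces. Since $\omega_F(A_i)=0$, a holomorphic curve in class $A_i$ is horizontal, so is one of the embedded tori $T_p$. The same energy identity in the normal bundle shows that a solution of the linearized equation is a constant vector fixed by $d\phi$, and so vanishes. The index is $0$, so these tori are regular.
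\done

\subsection{Vanishing insertions}
Let $F$ be the blowup of $\CC P^3$ along a smooth curve $C$ of large genus $h$. We shall find a symplectomorphism of $F$ that is smoothly trivial, but is detected by the Johnson homomorphism of $C$.\footnote{The idea of seeing Johnson homomorphisms in the Gromov--Witten theory of such a blowup is due to Rubin-Blaier, \cite{RB}, who uses quantum Massey products and a curve of genus $4$. The next lemma is a crude form of Sullivan's description of mapping class groups in \cite{Su}.} The manifold $F$ is simply connected, with torsion-free homology and Betti numbers $1,0,2,2h,2,0,1$.

If a group has a finite subnormal series whose factors are finite or finitely generated abelian, define its rank to be the sum of the ranks of the factors. Rank does not increase on passing to subgroups or quotients.

\begin{lemma}\label{rank}
The subgroup of $\pi_0\Diff(F)$ acting trivially on $H_*(F;\ZZ)$ has rank $O(h^2)$.
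\end{lemma}

\pf By Cerf's theorem \cite{Ce}, pseudo-isotopy implies isotopy on $F$. So the classes homotopic to the identity form a quotient of the structure group of $F\times[0,1]$ relative to its boundary. The surgery exact sequence \cite{Wall} places that group between $L_8(\ZZ)=\ZZ$ and the group of normal invariants, which has rank $b_3(F)$. So these classes form a group of rank at most $2h+1$.

It remains to bound the group $\mathcal G$ of homotopy classes of self-maps of $F$ that act trivially on homology. Up to homotopy, give $F$ a cell structure with $b_k(F)$ cells of dimension $k$. Let $\mathcal G_k\subset\mathcal G$ consist of the maps homotopic to the inclusion on the $k$--skeleton, so $\mathcal G_1=\mathcal G$ and $\mathcal G_6$ is trivial. Represent $f\in\mathcal G_{k-1}$ by a cellular map equal to the identity on the $(k-1)$--skeleton. Its difference cochain $d(f,\id)\in(\pi_kF)^{b_k}$ is well defined modulo the subgroup fixing the homotopy class of the inclusion of the $k$--skeleton. The cellular differentials vanish, so every $f'\in\mathcal G$ acts trivially on cellular chains. Hence
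\[
d(ff',\id)=f'^*d(f,\id)+d(f',\id)=d(f,\id)+d(f',\id)
\]
for $f,f'\in\mathcal G_{k-1}$. So $\mathcal G_k$ is the kernel of a homomorphism from $\mathcal G_{k-1}$ to a quotient of $(\pi_kF)^{b_k}$.

Now $\pi_kF\otimes\mathbb Q$ embeds in $H_{k-1}(\Omega F;\mathbb Q)$. By \cite{AH}, this is the homology of a tensor algebra with $2$, $2h$, $2$ and $1$ generators in degrees $1$, $2$, $3$ and $5$. Counting words bounds the ranks of $\pi_2,\pi_3,\pi_4,\pi_6$ by $O(1),O(h),O(h),O(h^2)$. Thus $\sum_kb_k\operatorname{rank}\pi_kF=O(h^2)$.
\done

\begin{thm}\label{nogo}
For $h$ large, there is such a blowup $F$, a symplectomorphism $\phi$ of $F$, and a smooth isomorphism $\Psi\co\mathcal Z_\phi\to\mathcal Z_{\id}$ of bundles over $\mathcal S$, with the following properties.
\begin{enumerate}
\item[(i)] The induced isomorphism $\ex B_\phi\to\ex B_{\id}$ identifies all the classes $\eta_b^{[\gamma_v]}$ and $\mu_b^{[\gamma_v]}$, with any descendants, and the maps $\Delta$, $i^{[\gamma]}$ and $I^{[\gamma]}$.
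\item[(ii)] The induced diffeomorphism $Z_\phi\to Z_{\id}$ does not preserve the genus-$0$, three-point Gromov--Witten invariants.
\end{enumerate}
So these relative invariants, together with the smooth topology of the degeneration, do not determine all Gromov--Witten invariants of the smooth fiber.
\end{thm}

\pf Let $U$ be the space of smooth curves of genus $h$ and degree $6h-6$ in $\CC P^3$. It is smooth, because these curves are nonspecial. Take $C\in U$ embedded by four tricanonical sections. The blowups form a smooth projective family over $U$, so a loop in $U$ has a symplectic monodromy $\phi$ on $F$, as well as a monodromy $\psi$ on $C$. Every mapping class $\psi$ occurs. Indeed, the quadruples of tricanonical sections that give embeddings form a connected manifold over Teichm\"uller space, and a path from a point to its translate by $\psi$ gives the required loop.

If $\psi$ is in the Torelli group of $C$, then $\phi$ acts trivially on $H_*(F;\ZZ)$. Fix a Lagrangian summand $\Lambda\subset H^1(C;\ZZ)$. For $a_1,a_2,a_3\in\Lambda$, extend the $a_i$ to classes $\tilde a_i$ on the mapping torus $C_\psi$, and put
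\[
\tau(\psi)(a_1,a_2,a_3)=\int_{C_\psi}\tilde a_1\wedge\tilde a_2\wedge\tilde a_3\ .
\]
This is independent of the extensions, because $\Lambda$ is isotropic. By Johnson's theorem \cite{Jo}, $\tau$ is a homomorphism from the Torelli group onto $\Hom(\bigwedge^3\Lambda,\ZZ)$, which has rank $\binom h3$. Suppose that $\tau(\psi)=0$ for every such loop with $\phi$ smoothly isotopic to the identity. Then a subgroup of the group in Lemma \ref{rank} would surject onto a group of rank $\binom h3$, which is impossible for large $h$. So we may fix a loop with $\tau(\psi)\ne0$ and with $\phi$ smoothly isotopic to the identity.

The isotopy gives diffeomorphisms $\phi_x$, $x\in\RR$, with $\phi_0=\id$ and $\phi_{x+1}=\phi_x\circ\phi$. They trivialize $F_\phi\to S^1$. As $\mathcal Z_\phi$ is the pullback of $F_\phi$ under a smooth map $\mathcal S\to S^1$, we obtain $\Psi$. Over each sphere or node of the central fiber, that map lifts to a real function $x$, and in flat trivializations $\Psi$ is $(z,p)\mapsto(z,\phi_{x(z)}(p))$. Replacing $x$ by $rx$, for $r\in[0,1]$, is an isotopy from the identity to $\Psi\tc v$. So the pulled-back taming form and almost complex structure on $\ex B_\phi\tc v$ are connected to the given ones, through cohomologous taming forms. By (V1), the relative invariants agree. The maps $\Delta$, $i^{[\gamma]}$ and $I^{[\gamma]}$ depend only on the exploded manifold and $b$, so (i) holds.

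For (ii), give $Z_\phi$ a tamed almost complex structure that is the given complex structure on each blowup along our loop, and that makes the projection to the elliptic curve holomorphic. Let $A$ be the class of a fiber of the exceptional divisor. Genus-$0$ curves lie in the blowups, and those of class $A$ are contracted in $\CC P^3$. So they are exactly the fibers of the exceptional divisors. They are regular, since along them $TZ_\phi$ is an extension of $\mathcal O$ by $\mathcal O(2)\oplus\mathcal O\oplus\mathcal O(-1)$. Their moduli space is $S^1\times C_\psi$.

Integration over these spheres gives a map $H^3(Z_\phi)\to H^1(S^1\times C_\psi)$, which restricts on a fiber to the isomorphism $H^3(F)\cong H^1(C)$. Let $\alpha_1,\alpha_2,\alpha_3\in H^3(Z_\phi)$ be any classes whose restrictions to $F$ correspond to $a_1,a_2,a_3\in\Lambda$. Then
\[
\langle d\vartheta\wedge\alpha_1,\alpha_2,\alpha_3\rangle_{0,A}=\pm\int_{S^1\times C_\psi}d\vartheta\wedge\tilde a_1\wedge\tilde a_2\wedge\tilde a_3=\pm\,\tau(\psi)(a_1,a_2,a_3)\ .
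\]
Choose the $a_i$ to make this nonzero. The same computation for the constant loop gives $0$ in $Z_{\id}$. Take classes $\alpha_i$ on $Z_{\id}$ pulled back from $F$, and their pullbacks under $\Psi$. Since $\Psi$ preserves $d\vartheta$, $A$, and the restrictions of cohomology classes to $F$, this proves (ii).
\done

\end{document}
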